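# Transport in the Rule 54 cellular automaton with weak backscattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-noise transport properties of the Rule 54 automaton in which isolated solitons reverse direction with probability $p$. The noisy automaton is exactly equivalent to two counter-propagating lanes of hard trimers that occasionally change lane. Using this equivalence, we identify the scaling function of the current correlator, prove that the Green–Kubo diffusion constant is finite, and obtain its sharp asymptotics as $p\to0$. The result differs from the known tracer diffusion constant. Their ratio is $1-5n+16n^2+O(n^3)$ at small filling $n$, lies between $0.317$ and $0.496$ at half filling, and diverges as $n\to1$.

## 1. Introduction

Reversible cellular automata allow hydrodynamics to be derived from microscopic rules. Rule 54 [1,2], a gas of right- and left-moving solitons, is among the simplest interacting integrable examples, and so a natural place to study the breaking of integrability. Kinetic theory predicts that a weak perturbation produces a diffusion constant governed by the inverse of a golden-rule collision operator [3,4]. In an interacting model it is hard both to compute this operator and to justify the prediction at arbitrarily long times.

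Lopez-Piqueres, Gopalakrishnan and Vasseur [5] added backscattering noise to Rule 54 and derived the self-diffusion constant $\mathcal D^*$ of a tagged soliton. They left transport open. They argued that the current correlator is a function of $pt$, did not determine that function, and suggested that it involves all the conserved charges. Hard rods with backscattering were later solved at the level of kinetic theory [6]; see also [7]. There every rod flips at the same rate, and the diffusion constants of the normal modes have the tracer form. In Rule 54 the ability to flip depends on the surroundings, and that simplification is lost.

In this work we solve the transport problem of [5] in the weak-noise limit. We show that the collision operator is a rank-one perturbation of the generator of trimer adsorption and desorption, the lattice parking process of [8]. This gives the scaling function. We then prove that the same operator gives the diffusion constant when the long-time limit is taken *before* $p\to0$.

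Several ingredients have precedents. Our change of coordinates is a lattice version of the hard-rod contraction [9]. Its thermodynamic content is present in the conserved spacings and Bethe equations of Rule 54 [10], and in the relation to $T\bar T$ deformations [11]. The resolvent estimates follow the methods of [12]. The use of an empty region as a workspace comes from kinetically constrained lattice gases [13].

Section 2 defines the model and states the results. Section 3 constructs the trimer representation. Section 4 treats the noise and compares transport with tracer dynamics. Section 5 concludes. Supporting estimates are proved in the appendices.

## 2. Brief description of the model and results

### 2.1 Dynamical rule and states

Each site $j$ carries a bit $s_j$. Even sites are of type $A$, odd sites are of type $B$, and a cell contains one of each. A deterministic step applies

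$$s_j\mapsto s_{j-1}+s_j+s_{j+1}+s_{j-1}s_{j+1}\pmod 2$$

first to all $A$ sites and then to all $B$ sites. It is followed by the noise of [5]: each pattern $01100$ or $00110$ centred on a $B$ site is independently replaced by the other with probability $p$.

A pair $11$ is a right mover if it occupies sites $AB$, and a left mover if it occupies $BA$. A pattern $010$ contains one of each. The total $N_+=N_R+N_L$ is conserved, and we work in the Gibbs state $\propto e^{-\mu N_+}$. Throughout,

$$n=\frac1{1+e^\mu},\quad q=1-n,\quad z=\frac n{q^3},\quad r=\frac n{1+2n},\quad \gamma^*=\frac{q^3}{1+2n},\quad \kappa=\frac{(1+2n)^2}{q}.$$

The tracer diffusion constant of [5] is then

$$\mathcal D^*=\frac1{2p\gamma^*(1+2n)^2}.$$

### 2.2 Observables

The total soliton current is the imbalance $N_-=N_R-N_L$. On a ring of $L$ cells define

$$G(t)=\lim_{L\to\infty}\frac1L\langle N_-(t)N_-(0)\rangle,\qquad 
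\mathcal D_\lambda=\frac1\chi\Big[\tfrac12G(0)+\sum_{t\ge1}\lambda^tG(t)\Big],$$

where $\chi=2nq$ is the susceptibility. Let $\underline{\mathcal D}$ and $\overline{\mathcal D}$ be the lower and upper limits of $\mathcal D_\lambda$ as $\lambda\uparrow1$. If the Green–Kubo series converges, both equal its sum.

### 2.3 Results

Consider non-overlapping trimers on $\mathbb Z$. Each trimer desorbs at rate $1$, and a trimer adsorbs on each empty triple at rate $z$. Let $C(s)$ be the equilibrium autocorrelation of the total trimer number, normalized by $C(0)=1$. Let $\hat C(\omega)$ be its Laplace transform, and put $\tau=\hat C(0)$. The following results hold at any fixed $0<n<1$.

**Theorem 1 (scaling function).** We have $G(0)=2nq/(1+2n)^2$ and

$$\lim_{p\to0}\ \sup_{t\ge0}\Big|\frac{G(t)}{G(0)}-F(\gamma^*pt)\Big|=0,$$

where $F$ is the completely monotone function with Laplace transform

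$$\hat F(\omega)=\frac{(2\kappa+\omega)\hat C(\omega)-1}{2\kappa-\omega+\omega^2\hat C(\omega)}.\tag{1}$$

**Theorem 2 (diffusion constant).** Put $\mathcal R=2\tau-1/\kappa$. For every $0<p\le\frac12$,

$$(1-p)\,\mathcal R\,\mathcal D^*\le\underline{\mathcal D}\le\overline{\mathcal D}<\infty .$$

Moreover,

$$\lim_{p\to0}\frac{\underline{\mathcal D}}{\mathcal D^*}=\lim_{p\to0}\frac{\overline{\mathcal D}}{\mathcal D^*}=\mathcal R .\tag{2}$$

**Theorem 3 (explicit bounds).** At all fillings,

$$\mathcal R\ge\frac q{(1+2n)^2}\left[1+\frac{2n^4(1+4q+q^2)^2}{q^3(2+q)(1+2q+3q^2)}\right].\tag{3}$$

For $n<\frac12$,

$$\mathcal R\le\frac{q^3(q^2+n^2)}{(1-4n^2)(1-n^2q)}.\tag{4}$$

At $n=\frac12$, we have $0.317<\mathcal R<0.496$.

## 3. Trimer representation of Rule 54

### 3.1 Change of coordinates

Call the sublattice updated last *new* and the other *old*. For each soliton pattern, let $m$ be the number of solitons to its left. On a ring, $m$ is counted from an arbitrary origin. Assign coordinates $Y$ as follows.

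1. A pair $11$ with new site $j$ gives a soliton at $j+2m+1$. It is $R$ if $j$ is the right site of the pair, and $L$ otherwise.
2. A pattern $010$ centred on a new site $j$ gives $L$ at $j+2m+1$ and $R$ at $j+2m+3$.
3. A pattern $010$ centred on an old site $j$ gives both $L$ and $R$ at $j+2m+2$.

After a full step $B$ is new, so every $Y$ is even. Represent each soliton by a trimer centred at $y=Y/2$, in lane $R$ or lane $L$ according to its chirality. A *cluster* is a maximal chain of overlapping trimers.

**Proposition 1.** Up to translations, this map is a bijection from configurations with $L$ cells and $N_+$ solitons to configurations of $N_+$ trimers on two lanes of length $L+N_+$, with no overlap within a lane. A deterministic step shifts lane $R$ one site to the right and lane $L$ one site to the left. The noise moves each trimer that overlaps no other to the opposite lane, independently with probability $p$.

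*Proof.* Cut the string at the new sites equal to $0$. The resulting blocks have the form $a_0\,1\,a_1\cdots1\,a_k$, with arbitrary bits $a_i$. Give a cut at site $j$ the coordinate $Y=j+2m$.

For $k=0$, the block is a site empty in both lanes if $a_0=0$, and two aligned trimers if $a_0=1$. For $k\ge1$, the $i$th new site carries a group of trimers:

| $(a_{i-1},a_i)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ | $(0,0)$ |
|---|---|---|---|---|
| group | $R$ | $L$ | $RL$ | $LR$ |

Within a group the centres are $1$ apart. The last centre of one group and the first of the next are $2$ apart. The lanes alternate, and the trimers exactly fill the interval between the two cuts.

Conversely, a cluster other than an aligned pair has alternating lanes and spacings $1$ or $2$, with no two consecutive spacings equal to $1$. It therefore arises from exactly one block. The same description covers a ring without cuts. This proves the bijection.

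The noise patterns are the blocks with $k=1$ and $a_0\ne a_1$. These are precisely the clusters with one trimer, which proves the statement about the noise.

A half step complements all the $a_i$ in blocks with $k\ge1$ and leaves the other blocks unchanged. By the table, it exchanges the two lanes. We must then interchange the labels old and new. By rules 1–3, this sends $L$ at $Y$ to $R$ at $Y+1$, and $R$ at $Y$ to $L$ at $Y-1$. The net effect is that $R$ moves by $+1$ and $L$ by $-1$ in $Y$. Two half steps give the claim. ∎

For finitely many solitons, the sum of their lattice positions is $\sum Y-N_+^2$. It advances by $N_-$ cells in a step and is unchanged by the noise. This confirms that $N_-$ is the total current.

### 3.2 Thermodynamics

The equilibrium measure consists of two independent lanes. Each lane is a sequence of independent letters: a trimer $\mathsf X$ with probability $n$, or an empty site $\mathsf O$ with probability $q$. This is the hard-trimer measure of fugacity $z$. It has trimer density $r$, empty-triple probability $\gamma^*=r/z$, and number variance per site

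$$\chi_1=z\,\partial_zr=r/\kappa .$$

We write $\mathbb E$ for its expectation.

A local function $\varphi$ defines an extensive observable $[\varphi]$, the sum of its translates $\varphi_y$. Let $\mathcal H$ be the Hilbert space obtained from the inner product

$$\langle[\varphi],[\varphi']\rangle=\sum_y\operatorname{Cov}(\varphi,\varphi'_y).$$

Let $\mathcal H_1$ be its one-lane version, and let $N\in\mathcal H_1$ be the trimer number. We write $\lesssim$ for inequality up to a constant depending only on $n$. Each lane is a mixing finite-state Markov chain. Hence, if $\varphi$ depends on an interval of length $d$,

$$\|[\varphi]\|\lesssim d^{1/2}\|\varphi\|_2 .\tag{5}$$

The deterministic step acts on $\mathcal H$ as a unitary $U$. Let $S_y$ change the lane of an isolated trimer centred at $y$, and act trivially if there is none. The $S_y$ are commuting, measure-preserving involutions. The noise therefore acts as

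$$K=(1-2p)^{\mathcal A/2},\qquad \mathcal A=\sum_y(1-S_y).$$

The spectrum of $\mathcal A$ lies in $\{0,2,4,\dots\}$, and each local observable is a finite sum of its eigenvectors. Put $\mathcal E(h)=\langle h,\mathcal Ah\rangle$.

For $u\in\mathcal H_1$, let $\iota u=u(R)-u(L)$, so that the current is $f=\iota N$. Appendix A.1 shows that

$$G(t)=(1+2n)\,\langle f,(UK)^tf\rangle .\tag{6}$$

In particular, $G(0)=2(1+2n)\chi_1$, as stated in Theorem 1.

## 4. Breaking integrability

### 4.1 The collision operator

Every one-lane observable is conserved by $U$. A local function of both lanes is a sum of one-lane functions and finitely many products $u(R)v(L)$ with centred factors. Such a product is orthogonal to all one-lane observables. Its autocorrelation under $U^t$ has the form

$$\sum_y\operatorname{Cov}(u,u_y)\operatorname{Cov}(v,v_{y+2t}),$$

which decays exponentially in $t$. Thus the one-lane observables span $\ker(U-1)$. The orthogonal projection $Q$ onto this kernel sends $[\varphi]$ to $[\mathbb E(\varphi|R)+\mathbb E(\varphi|L)]$, and so preserves locality.

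Let $-H$ be the generator of the adsorption–desorption process on $\mathcal H_1$. Condition on a trimer at the origin. Write $\mathbb E_0$ for this conditional expectation, and $\nabla u$ for the decrease of $u$ when that trimer is removed. Then

$$\langle u,Hu\rangle=r\,\mathbb E_0(\nabla u)^2,\qquad \langle HN,u\rangle=r\,\mathbb E_0\nabla u .$$

A lane change from $R$ to $L$ at the origin is possible with probability $r\gamma^*$. It lowers $\iota u$ by the sum of two independent copies of $\nabla u$. Hence

$$\mathcal E(\iota u)=2r\gamma^*\big[\mathbb E_0(\nabla u)^2+(\mathbb E_0\nabla u)^2\big].$$

Both $Q$ and $\mathcal A$ commute with the lane exchange $J$, and $\|\iota u\|^2=2\|u\|^2$. Polarization gives, for local $u$,

$$Q\mathcal A\,\iota u=\gamma^*\iota\,\Gamma u,\qquad \Gamma=H+\frac1r|HN\rangle\langle HN| .\tag{7}$$

This is the golden-rule operator on all the charges odd under $J$. By Appendix A.2, $H$ has a spectral gap and the local observables form a core. The same therefore holds for $\Gamma$.

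Since $\langle N,HN\rangle=r$, we have $\Gamma N=2HN$. It follows that

$$\Gamma^{-1}N=H^{-1}N-\frac N{2\kappa},\qquad 
M:=\sup_u\frac{\langle\iota u,f\rangle^2}{\mathcal E(\iota u)}=\frac{2\langle N,\Gamma^{-1}N\rangle}{\gamma^*}=\frac{\chi_1\mathcal R}{\gamma^*}.\tag{8}$$

### 4.2 The scaling function

We use the following form of the Trotter–Kurtz theorem [14, Chapter 1, Theorem 6.5]. Let $P_p$ be contractions, and let $-\mathcal G$ generate a contraction semigroup on a closed subspace. Suppose that each $h$ in a core has approximants $h_p\to h$ with $p^{-1}(1-P_p)h_p\to\mathcal Gh$. Then $P_p^{\lfloor s/p\rfloor}\to e^{-s\mathcal G}$ strongly on that subspace, uniformly for bounded $s$.

Take $h=\iota u$ with $u$ local. For any $g\in\mathcal H$,

$$p^{-1}(1-UK)(h+pg)\longrightarrow U\mathcal Ah+(1-U)g ,$$

because $Uh=h$ and $K\to1$ strongly. The range of $1-U$ is dense in $\ker Q$. We can therefore choose $g$ to bring the right side arbitrarily close to $Q\mathcal Ah$. A diagonal choice of $g$ verifies the hypothesis of the theorem.

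Equations (6) and (7) now give convergence of $G(t)/G(0)$ for bounded $pt$, with limit

$$F(s)=\chi_1^{-1}\langle N,e^{-s\Gamma}N\rangle .$$

The convergence is uniform in all $t$, because $\|(UK)^tf\|$ is nonincreasing and $\Gamma$ has a gap. The spectral theorem shows that $F$ is completely monotone.

Finally,

$$\langle HN,(\omega+H)^{-1}N\rangle=\chi_1(1-\omega\hat C),\qquad
\langle HN,(\omega+H)^{-1}HN\rangle=r-\omega\chi_1(1-\omega\hat C).$$

The rank-one resolvent formula gives

$$\hat F=\hat C-\frac{(1-\omega\hat C)^2}{2\kappa-\omega(1-\omega\hat C)},$$

which is (1). This proves Theorem 1.

### 4.3 The diffusion constant

Theorem 1 does not control the sum over $t$. Nor does the noise alone relax the current, since overlapping trimers cannot flip. We must use the noise and the deterministic motion together.

Let $k=(1-\lambda UK)^{-1}f$. Since $Uf=f$,

$$U^{-1}k=f+\lambda Kk .\tag{9}$$

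Using $\|k-f\|=\lambda\|Kk\|$, we find

$$\Sigma_\lambda:=2\langle f,k\rangle-\|f\|^2=\langle k,(1-\lambda^2K^2)k\rangle,\qquad 
\mathcal D_\lambda=\frac{1+2n}{2\chi}\Sigma_\lambda .\tag{10}$$

By (8), the value $\Sigma_\lambda=2M/p$ corresponds to $\mathcal D_\lambda=\mathcal R\mathcal D^*$. Assume $p\le\frac12$, so that $0\le K\le1$.

*Lower bound.* Pair (9) with a local charge $h=\iota u$. The Cauchy–Schwarz inequality gives

$$\langle h,f\rangle^2=\langle h,(1-\lambda K)k\rangle^2\le\Big\langle h,\frac{1-\lambda K}{1+\lambda K}h\Big\rangle\Sigma_\lambda .$$

Subadditivity of $\tanh$ implies

$$\frac{1-K}{1+K}\le\frac{p}{2(1-p)}\,\mathcal A .$$

Letting $\lambda\uparrow1$ and optimizing over $h$ gives $\liminf_\lambda\Sigma_\lambda\ge2(1-p)M/p$. This is the lower bound in Theorem 2.

*Upper bound.* Write $\|B\|_{-1}=\sup_h\langle B,h\rangle/\mathcal E(h)^{1/2}$, and define the seminorm

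$$|\Phi|_*=\inf\big\{\|B\|_{-1}:\ \Phi=B+(U-1)g,\ \ B,g\in\mathcal H\big\}.$$

It does not depend on $p$. Suppose that $f=B+(U-1)g$ with $\|B\|_{-1}<\infty$. By (9),

$$\langle f,k\rangle=\langle B,k\rangle+\langle g,f\rangle-\langle g,(1-\lambda K)k\rangle .$$

Equation (10) gives $\|(1-\lambda K)k\|^2\le\Sigma_\lambda$. Also $K^2\le e^{-2p\mathcal A}$, and $(1-e^{-x})^{-1}\le1+1/x$. Therefore

$$\langle B,k\rangle\le b\,\Sigma_\lambda^{1/2},\qquad b^2=\|B\|^2+\frac{\|B\|_{-1}^2}{2p}.$$

Combining these estimates,

$$\Sigma_\lambda\le2(b+\|g\|)\Sigma_\lambda^{1/2}+2\|g\|\|f\| .$$

Thus $|f|_*<\infty$ implies $\overline{\mathcal D}<\infty$, and

$$\limsup_{p\to0}\ p\,\sup_{\lambda<1}\Sigma_\lambda\le2|f|_*^2 .\tag{11}$$

It remains to prove $|f|_*^2\le M$. For a local observable $\Phi$, let $\Lambda(\Phi)$ be the largest change in $\Phi$ caused by adding or removing one trimer. The key estimate, proved in Appendix B, is the following.

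**Proposition 2.** If $\Phi=[\varphi]$ with $\varphi$ local and $\varphi\circ J=-\varphi$, then

$$|\Phi|_*\lesssim\big(\Lambda(\Phi)\,\|\Phi\|\big)^{1/2}.$$

The constant does not depend on the range of $\varphi$.

Suppose in addition that $Q\Phi=0$, and consider

$$\Phi_\ell=\frac1{2\ell+1}\sum_{|t|\le\ell}U^t\Phi .$$

This observable is local. It is odd because $JUJ=U^{-1}$. It differs from $\Phi$ by an element of the range of $U-1$, and $\Lambda(\Phi_\ell)\le\Lambda(\Phi)$. Finally, $\|\Phi_\ell\|\to0$ by the mean ergodic theorem. Proposition 2 therefore gives

$$|\Phi|_*=0\quad\text{for local odd }\Phi\text{ with }Q\Phi=0 .\tag{12}$$

Appendix A.2 constructs local $w_T\in\mathcal H_1$ and $\delta>0$ such that

$$\|Hw_T-N\|\lesssim e^{-\delta T},\qquad \Lambda(Hw_T-N)\lesssim T\qquad(T\ge1).\tag{13}$$

Put $u_T=(w_T-N/2\kappa)/\gamma^*$. Then

$$\gamma^*\Gamma u_T-N=(Hw_T-N)+r^{-1}\langle N,Hw_T-N\rangle\,HN$$

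obeys the same two bounds. By (7),

$$f=\mathcal A\iota u_T-(1-Q)\mathcal A\iota u_T+\iota(N-\gamma^*\Gamma u_T).$$

The first term has seminorm at most $\mathcal E(\iota u_T)^{1/2}$, which tends to $M^{1/2}$. The second has seminorm zero by (12). The seminorm of the third tends to zero by Proposition 2. Hence $|f|_*^2\le M$. Together with (11), this proves Theorem 2.

### 4.4 Tracer versus full dynamics

The trimer picture explains why the tracer is simpler. The chirality $\epsilon$ of a tagged trimer is conserved by $U$. The observable $\mathcal A\epsilon$ equals $2\epsilon$ when the opposite triple is empty, and zero otherwise. Its average along the deterministic motion is $2\gamma^*\epsilon$. So $\epsilon$ is an eigenvector of the averaged noise, with the decay rate $2p\gamma^*$ found in [5].

The current is not an eigenvector, because $HN$ involves the number of empty triples. The function $F$ is therefore a mixture of exponentials. The terms growing as $(pt)^2$ and $(pt)^3$ in [5] correspond to its Taylor expansion. The golden rule is valid for this model once all the charges are retained.

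Theorem 3, proved in Appendix C, measures the resulting difference.

| Filling | $\mathcal R=\lim_{p\to0}\mathcal D/\mathcal D^*$ |
|---|---|
| $n\to0$ | $1-5n+16n^2+O(n^3)$ |
| $n=1/4$ | between $0.344$ and $0.369$ |
| $n=1/2$ | between $0.317$ and $0.496$ |
| $n=3/4$ | at least $1.85$ |
| $n\to1$ | at least $(1+o(1))/(9q^2)$ |

The first line follows because (3) and (4) agree through order $n^2$. The tracer formula thus overestimates transport at half filling, and underestimates it by an unbounded factor at high density.

The bounds also restrict the late-time decay. Since $F$ is a mixture of exponentials with integral $\mathcal R/2$, its asymptotic decay rate is at most $2/\mathcal R$. As $n\to1$, this is at most $(18+o(1))q^2$. The numerical fit proposed in [5] corresponds to a rate $2q$ in these units, so it cannot describe $F$ at high density.

## 5. Conclusion

We have reduced weak-noise transport in Rule 54 to a reversible one-lane process that does not contain $p$. This determines the current scaling function and the leading Green–Kubo diffusion constant at every filling.

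The constant $\tau$ is characterized exactly and bounded explicitly, but we have no closed form for it. At fixed $p$, we have not shown that $\underline{\mathcal D}=\overline{\mathcal D}$, only that both are finite and have the same asymptotics. Proving this equality, and deriving the nonlinear diffusion equation, remain open.

## Appendix A. Equilibrium estimates

### A.1 The thermodynamic limit

Suppose a block has $\ell_x$ cells and $\nu$ solitons. Its trimer length is $\ell_y=\ell_x+\nu$. Under the two-lane measure, the blocks are independent and have probabilities

$$n^\nu q^{2\ell_y-3\nu}=e^{-\mu\nu}q^{2\ell_x}.$$

Their lengths are aperiodic and have exponential tails. Apart from the exponentially unlikely configurations without cuts, the Gibbs state on $L$ cells is the cyclic arrangement of these blocks with total $x$-length $L$. By the renewal theorem, its local limit is the same independent sequence of blocks.

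Since $\mathbb E\nu/\mathbb E\ell_y=2r$, we obtain

$$\frac{\mathbb E\ell_y}{\mathbb E\ell_x}=1+2n,\qquad \frac{\mathbb E\nu}{\mathbb E\ell_x}=2n .$$

The second identity gives $\chi=-\partial_\mu(2n)=2nq$.

Let $J_c$ exchange the lanes within a cluster $c$, and let $\epsilon_c\in\{0,\pm1\}$ be the imbalance of $c$. The map $J_c$ preserves weights and reverses $\epsilon_c$. Hence

$$\langle N_-(0)N_-(t)\rangle=\Big\langle\sum_c\phi_t(c)\Big\rangle,\qquad 
\phi_t(c)=\tfrac12\epsilon_c\big(\bar N_-(t)-\bar N_-(t)\circ J_c\big),$$

where the bar denotes the average over the noise.

Influence propagates at finite speed. So $\phi_t(c)$ depends only on blocks within distance $O(t)$ of $c$, and its size is $O(t+|c|)$. By Proposition 1, it is the same function of the block sequence in both representations. Setting $\phi_t=0$ on empty blocks, we get

$$G(t)=\frac{\mathbb E\phi_t}{\mathbb E\ell_x},\qquad 
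\langle f,(UK)^tf\rangle=\frac{\mathbb E\phi_t}{\mathbb E\ell_y}.$$

This proves (6).

### A.2 The adsorption–desorption process

*Core.* Each application of $H$ enlarges the support of a local function by at most four sites. It multiplies the supremum norm by at most a constant times the length of the support. Thus $\|H^ju\|\le c_u^{\,j}j!$ for local $u$ and $j\ge1$. By Nelson's analytic vector theorem, the local observables form a core.

*Gap.* We use the standard block argument, as in [15]. Resample every interval of $\ell$ possible centres from its conditional Gibbs law at rate one. Couple two configurations that differ by one trimer. There are $\ell$ intervals that erase the difference, and only four other intervals whose boundary conditions are affected.

In each of those four, sample the two configurations sequentially, starting from the affected boundary. Given everything else, two consecutive centres are both empty with probability at least $1/(1+2z)$. Once this happens in both copies, their continuations can be taken equal. The expected number of new differences is therefore bounded independently of $\ell$.

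For large $\ell$, the Hamming distance contracts, so the block dynamics has a gap uniformly in the volume. Within a fixed interval, adsorption and desorption are irreducible for each of the finitely many boundary conditions. Comparison of Dirichlet forms gives an $L^2$ gap for the original process. Applying its Poincaré inequality to long sums of translates gives the gap on $\mathcal H_1$.

*Approximation.* Let $\eta_0$ indicate a trimer centred at $0$. Let $H_T$ retain only the moves centred in $[-aT,aT]$, and put

$$\varphi_s=e^{-sH_T}\eta_0,\qquad w_T=\Big[\int_0^T\varphi_s\,ds\Big].$$

A discrepancy can cross a distance $aT$ only through a time-ordered chain of at least $aT/2$ updates. For a sufficiently large constant $a$, this has probability $O(e^{-T})$ within time $T$. Consequently, uniformly for $s\le T$,

$$\|\varphi_s-e^{-sH}\eta_0\|_\infty+\|(H-H_T)\varphi_s\|_\infty\lesssim e^{-T}.$$

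The observable $Hw_T-N$ therefore has the local density $r-\varphi_T+O(Te^{-T})$. This density is bounded and has range $O(T)$. By the gap, its $L^2$ norm is exponentially small. Together with (5), this proves (13).

## Appendix B. Proof of Proposition 2

We express $\Phi$ through cluster flips, realize each flip by moving single trimers, and use $U$ to turn those moves into allowed lane changes.

### B.1 Decomposition into cluster flips

Let $\mathcal U$ record the trimer positions, with multiplicity, but not their lanes. Given $\mathcal U$, the orientations of the clusters are independent and uniform. (An aligned pair has no orientation.) Since $\varphi$ is odd, $\mathbb E(\varphi|\mathcal U)=0$.

Reveal the orientations from right to left. The martingale increment of $\Phi$ at a cluster $c$ is

$$\psi_c=\tfrac12\,\mathbb E\big(\Phi-\Phi\circ J_c\ \big|\ \mathcal U,\text{ orientations of }c\text{ and of the clusters to its right}\big).$$

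Let $\psi=\psi_c$ if a cluster $c$ has leftmost site $0$, and let $\psi=0$ otherwise. Let $W$ be the first $w\ge8$ for which the sites $w-8,\dots,w-1$ are empty in both lanes. Its distribution has an exponential tail. Put $\psi_w=\psi\,1_{\{W=w\}}$.

Each $\psi_w$ is local, with range $O(w)$ plus a constant depending on $\varphi$. Summing the martingale decompositions of the translates of $\varphi$ gives

$$\Phi=\sum_w[\psi_w].$$

This series converges absolutely by (5). Increments at different clusters are orthogonal, so $\|\psi\|_2=\|\Phi\|$. On $\{W=w\}$ the cluster has at most $w$ trimers, so $|\psi_w|\le w\Lambda(\Phi)$. Taking the geometric mean of the two resulting bounds gives

$$\|\psi_w\|_2\le\big(w\Lambda(\Phi)\|\Phi\|\big)^{1/2}\,\mathbb P(W=w)^{1/4}.\tag{14}$$

### B.2 Realizing a flip

Let $S_{y,y'}$ exchange a trimer and an empty triple, one centred at $y$ in lane $R$ and the other at $y'$ in lane $L$. It acts trivially if this is impossible. It is a measure-preserving involution. We use only even $y-y'$.

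Number the trimers of the cluster $1,\dots,m$ from left to right. Divide the eight empty sites into two slots of length four. Each slot admits a trimer centre of either parity. We use the slots alternately, with two operations:

- To *park* a trimer, move it to the opposite lane of its slot, and then change its lane there.
- To *return* it, move it to its original position, in the lane opposite to its original one.

First park trimer $1$. For $i=1,\dots,m-1$, park $i+1$ and then return $i$. Finally return $m$.

Every return is possible. When $i$ returns, the only trimers of the cluster in its target lane are $i-2,i-4,\dots$ and $i+3,i+5,\dots$, and none of them overlaps $i$. Thus $J_c$ is realized by $3m\le3w$ moves $S_{y,y'}$, with $y,y'\in[0,w)$. All configurations along the path have the same weight.

An intermediate configuration determines the initial one once we specify the step number and the original positions of the at most two parked trimers. For fixed $w$, there are at most $3w^3$ choices.

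Write the path starting at $\xi$ as $\xi_0,\xi_1,\dots$. Define

$$\theta_{w,y,y'}(\zeta)=\tfrac12\sum\psi_w(\xi),$$

where the sum runs over the pairs $(\xi,i)$ for which $\xi_{i-1}=\zeta$ and move $i$ is $S_{y,y'}$. Since $\psi_w$ is odd under $J_c$, telescoping along the paths gives

$$\psi_w=\sum_{y,y'}\big(\theta_{w,y,y'}-\theta_{w,y,y'}\circ S_{y,y'}\big).$$

The multiplicity bound and the Cauchy–Schwarz inequality give

$$\|\theta_{w,y,y'}\|_2\le2w^2\|\psi_w\|_2 .\tag{15}$$

### B.3 Reduction to the allowed moves

Write $y=y_0+t$ and $y'=y_0-t$. Then $S_{y,y'}$ is conjugate to $S_{y_0}$ by $t$ deterministic steps. Therefore

$$[\theta-\theta\circ S_{y,y'}]=U^{-t}B_\theta,\qquad B_\theta=[\theta'-\theta'\circ S_{y_0}],$$

where $\theta'=U^t\theta$ has the same $L^2$ norm as $\theta$. For local $h$,

$$\langle B_\theta,h\rangle=\mathbb E\big[\theta'\,(h-h\circ S_{y_0})\big]\le\|\theta\|_2\,\big(2\mathcal E(h)\big)^{1/2}.$$

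Also $U^{-t}B_\theta=B_\theta+(U-1)g_\theta$, with $\|g_\theta\|\le w\|B_\theta\|$.

Now sum over $w$ and over the at most $w^2$ pairs $(y,y')$. By (5), (14) and (15), the sums of the $B_\theta$ and of the $g_\theta$ converge absolutely in $\mathcal H$. Hence

$$|\Phi|_*\lesssim\sum_ww^4\|\psi_w\|_2\lesssim\big(\Lambda(\Phi)\|\Phi\|\big)^{1/2}.\qquad∎$$

## Appendix C. Proof of Theorem 3

We use the variational formula

$$\chi_1\tau=\sup_u\frac{\langle N,u\rangle^2}{r\,\mathbb E_0(\nabla u)^2}.\tag{16}$$

The gaps $a,b$ on the two sides of a trimer are independent, with $\mathbb P(a=g)=nq^g$.

### C.1 Lower bound

Let $u=\frac13\sum_{\text{gaps }g}(g\bmod3)$, which can be approximated by local observables by truncating long gaps. Then $\nabla u$ is the indicator of the event $(a\bmod3)+(b\bmod3)\ge3$. With $Z=1+q+q^2$, this event has probability

$$\pi=q^3(2+q)/Z^2,\qquad\text{and}\qquad 1-\pi=(1+2q+3q^2)/Z^2 .$$

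The mean of $u$ per site is $r(q+2q^2)/3Z$. Applying $z\partial_z$ gives

$$\langle N,u\rangle=-\chi_1(1+2q-6q^2)/Z^2,\qquad 
\langle N,u-\pi N\rangle=-\chi_1n^2(1+4q+q^2)/Z^2 .$$

The observables $N$ and $u-\pi N$ are orthogonal for the Dirichlet form, with energies $r$ and $r\pi(1-\pi)$. Optimizing (16) over their span gives (3). At $n=\frac12$, this bound equals $279/880>0.317$.

### C.2 Upper bounds

Identify a word in $\mathsf X,\mathsf O$ with the number of its occurrences in a lane, and extend linearly. The letter $\mathsf I=\mathsf X+\mathsf O$ can be dropped at either end of a word. Since the length of the lane is fixed,

$$N=\frac{q\mathsf I-\mathsf O}{1+2n}\quad\text{in }\mathcal H_1 .$$

Put $\Delta=\mathsf X-z\mathsf O^3$. For words $v,v'$, let $v\otimes v'$ be the product of their values on the letters immediately to the left and right of the trimer at the origin. Detailed balance gives

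$$\langle v\Delta v',u\rangle=r\,\mathbb E_0\big[(v\otimes v')\nabla u\big].$$

Thus a representation $\kappa N=\sum v\Delta v'$ defines a function $\beta=\sum v\otimes v'$. Taking $u=N$ shows that $\mathbb E_0\beta=1$. The Cauchy–Schwarz inequality in (16) then gives

$$\mathcal R\le\frac{1+2\operatorname{Var}\beta}{\kappa}.\tag{17}$$

By reflection symmetry, we may replace $\beta$ by its average with its mirror image.

*The case $n<\frac12$.* Dropping trailing letters $\mathsf I$, we have

$$q\Delta=\Big(1+\frac nq\mathsf O+\frac n{q^2}\mathsf O^2\Big)(q\mathsf I-\mathsf O).$$

Invert the first factor as a power series. Its coefficients grow at most as $(\sqrt n/q)^k$, while $\mathsf O^k$ has $L^2$ norm of order $q^{k/2}$. The series therefore converges for $n<q$. After symmetrization, we obtain $\beta=\frac12(1+2n)(c_a+c_b)$, where

$$c_g+\frac nqc_{g-1}+\frac n{q^2}c_{g-2}=1\quad(g\ge0),\qquad c_{-1}=c_{-2}=0 .$$

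Averaging the recursion gives $\bar c:=\mathbb Ec_a=1/(1+2n)$. Put $V_i=\mathbb E\,c_ac_{a-i}$. Multiplying the recursion by $c_g$, $c_{g-1}$ and $c_{g-2}$ and averaging gives

$$V_0+\frac nqV_1+\frac n{q^2}V_2=\bar c,\qquad \frac{V_1}q+nV_0=q\bar c,\qquad V_2+nV_1+nV_0=q^2\bar c .$$

Hence

$$V_0=\frac{q^2(q^2+n^2)}{(1-4n^2)(1-n^2q)}.$$

Equation (17) now reads $\mathcal R\le qV_0$, which is (4).

*The case $n=\frac12$.* Here $z=4$ and $\kappa=8$. Put $\sigma=\mathsf X-\mathsf O$, so that $\kappa N=2\sigma$, and define

$$\Xi=\mathsf I\sigma-\sigma\mathsf I=(\mathsf I-\sigma)\Delta-\Delta(\mathsf I-\sigma).$$

Expanding $2\Delta=\mathsf I+\sigma-(\mathsf I-\sigma)^3$ and dropping trailing letters $\mathsf I$ gives

$$2\Delta=4\sigma-3\sigma^2+\sigma^3+2\Xi+\mathsf I\Xi-2\sigma\Xi-\Xi\sigma .$$

When there is no word to the left, the last four terms reduce to $-\sigma\Xi$. Define $b_j$ by $\sum_jb_jx^j=4/(4-3x+x^2)$, so that $b_j=O(2^{-j})$. Then

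$$4\sigma=2\Delta+\sigma\Xi+\sum_{j\ge1}b_j\,\sigma^j\big(2\Delta-2\Xi-\mathsf I\Xi+2\sigma\Xi+\Xi\sigma\big).$$

Substitute the expression for $\Xi$ in terms of $\Delta$. The function $2\beta$ has constant term $2$, and its other terms are the following orthonormal monomials, with $j\ge1$.

| Monomial | Coefficient | Sum of squares |
|---|---|---|
| $\sigma^j\otimes1$ | $2$ for $j=1$; $\frac14$ for $j=2$; $4b_j-2b_{j-2}$ for $j\ge3$ | $13/2$ |
| $\sigma^j\mathsf I\otimes1$ | $\frac14$ for $j=1$; $2b_{j-1}-b_j$ for $j\ge2$ | $11/6$ |
| $\sigma^j\otimes\sigma$ | $b_{j-1}-2b_j$ | $1/3$ |
| $\sigma^j\mathsf I\sigma\otimes1$ and $\sigma^j\otimes\sigma^2$ | $b_j$ | $4/3$ |
| $\sigma^j\mathsf I\mathsf I\otimes1$ and $\sigma^j\otimes\mathsf I\sigma$ | $-b_j$ | $4/3$ |

The last column uses $b_0=1$, $b_1=\frac34$, $b_2=\frac5{16}$, and $\sum_{j\ge0}b_jb_{j+i}=\frac53,\,1,\,\frac13$ for $i=0,1,2$. These values follow from the recursion $4b_j=3b_{j-1}-b_{j-2}$.

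Thus $\operatorname{Var}(2\beta)=34/3$. The covariance of $2\beta$ with its mirror image comes only from $\sigma\otimes\sigma$, $\sigma^2\otimes\sigma$, $\sigma\otimes\sigma^2$ and $\sigma^2\otimes\sigma^2$. It equals

$$\frac14+\frac3{16}+\frac{25}{256}=\frac{137}{256}.$$

After symmetrization, (17) gives

$$\mathcal R\le\frac18\Big[1+\frac14\Big(\frac{34}3+\frac{137}{256}\Big)\Big]<0.496 .\qquad∎$$

## References

[1] A. Bobenko, M. Bordemann, C. Gunn and U. Pinkall, Commun. Math. Phys. **158**, 127 (1993).

[2] B. Buča, K. Klobas and T. Prosen, J. Stat. Mech. (2021) 074001.

[3] A. J. Friedman, S. Gopalakrishnan and R. Vasseur, Phys. Rev. B **101**, 180302 (2020).

[4] J. Durnin, M. J. Bhaseen and B. Doyon, Phys. Rev. Lett. **127**, 130601 (2021).

[5] J. Lopez-Piqueres, S. Gopalakrishnan and R. Vasseur, *Integrability breaking in the Rule 54 cellular automaton*, J. Phys. A **55**, 234005 (2022).

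[6] J. Lopez-Piqueres and R. Vasseur, *Integrability breaking from backscattering*, arXiv:2211.08496.

[7] M. J. Powdel, *Dean–Kawasaki fluctuating hydrodynamics for backscattering hard rods*, arXiv:2604.21553.

[8] P. L. Krapivsky and E. Ben-Naim, J. Chem. Phys. **100**, 6778 (1994).

[9] C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983).

[10] S. Gopalakrishnan, Phys. Rev. B **98**, 060302 (2018); A. J. Friedman, S. Gopalakrishnan and R. Vasseur, Phys. Rev. Lett. **123**, 170603 (2019).

[11] M. Medenjak, G. Policastro and T. Yoshimura, arXiv:2010.15813.

[12] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[13] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004); A. Shapira, arXiv:2301.13559.

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

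[15] M. Dyer, A. Sinclair, E. Vigoda and D. Weitz, Random Struct. Algorithms **24**, 461 (2004).
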